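\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[hypertexnames=false]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Stretched near-groups without modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Schopieray, Wang and Yu proved that a near-group fusion category of type $C_{m^2}+km^2$ whose invertible objects lift to the double, as they always do when $k=1$, de-equivariantizes to a stretched Haagerup--Izumi category, with self-dual noninvertible simple objects exactly when $m$ is odd. We give a short, elementary proof. All of the fusion rules, including the dependence on the parity of $m$, are read off from one commutation relation $t_2t_1=\kappa t_1t_2$, and the proof needs no pivotal structure, modular data or Frobenius--Schur indicators. We also derive their nonexistence theorem for abelian groups of square order without decomposing the double.
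\end{abstract}
\tableofcontents

\section{Introduction}

Let $G$ be a finite abelian group of order $n$. A near-group fusion category $\N$ of type $G+kn$, with $k\in\mathbb{Z}_{\geq1}$, has as simple objects the elements of $G$ and one further object $x$, with $x^2=\sum_{h\in G}h+knx$. Following \cite{SWY}, we say that $\N$ satisfies (H) if the forgetful functor maps the group of invertible objects of the double $\Z(\N)$ isomorphically onto $G$. For $z\in C_m$ with $z^2=e$, the \emph{stretched Haagerup--Izumi ring} $H_k^z(C_m)$ has basis $\{h,h\rho:h\in C_m\}$ and relations
\[
\rho h=h^{-1}\rho,\qquad \rho^2=z+k\sum_{h\in C_m}h\rho .
\]
The purpose of this paper is to give a direct proof of the main theorem of \cite{SWY}, which links these two families.

\begin{customthm}{\ref{thm:haagerup}}
Let $m>1$ and let $\N$ have type $C_{m^2}+km^2$. Suppose that \textup{(H)} holds, which is automatic for $k=1$. Then $\Z(\N)_\mathrm{pt}$ has a unique maximal Tannakian subcategory, equivalent to $\mathrm{Rep}(C_m)$, and the de-equivariantization $\D$ of $\N$ by it has Grothendieck ring $H_k^z(C_m)$, where $z=e$ for odd $m$ and $z$ has order $2$ for even $m$.
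\end{customthm}

For $k=1$ such categories $\N$ exist for all $m$ by work of D.~Radchenko and C.~Wheeler \cite{RW}. De-equivariantizations of $C^\ast$ near-group categories were studied earlier by M.~Izumi \cite[Section 12]{Iz17}, following an observation of V.~Ostrik. See also \cite{Ev} for $C_9$, and \cite[Section 6]{GSY} for the opposite construction. The proof in \cite{SWY} decomposes the inductions of the invertible objects using local modules, and obtains a quadratic form on $G$ from a branching rule for the $S$-matrix. It then applies the classification of simple objects in an equivariantization, and treats even $m$ by computing Frobenius--Schur indicators in $\Z(\D)$. It also passes to a pseudounitary Galois conjugate. None of these steps is needed here.

In Section \ref{sec:pt} we fix a generator $g$ of $G=C_n$ and consider the scalar $\kappa$ comparing the two ways of absorbing the copies of $g$ in $g\otimes x\otimes g$. The irrationality of $\mathrm{FPdim}(x)$ forces $\kappa$ to have order $n$ (Lemma \ref{lem:kappa}), and for $k=1$ Schur's lemma then gives (H) (Proposition \ref{prop:k1}). In Section \ref{sec:deeq} we regard an isomorphism $x\to x\otimes g$ as an endomorphism $t$ of $x$ of degree one. Its two copies on $x\otimes x$ satisfy $t_2t_1=\kappa t_1t_2$. The noninvertible simple objects of $\D$ are the eigenspaces of $t^m$, and this relation determines their products and duals (Proposition \ref{prop:rules}).

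Several ingredients have precedents. For $C^\ast$ near-group categories, the nondegenerate bicharacter, the Weyl relations on $\Hom(x,x\otimes x)$, and the quadratic function that appears below as $\alpha^{j^2}$ are found in the work of Izumi \cite{Iz01,Iz17} and of Evans and Gannon \cite{EG}; see \cite{HLLPR} for a spherical treatment with $k=1$. Graded morphisms with a twisted interchange law are the basis of the planar para algebras of Jaffe and Liu \cite{JL} and of the parafermionic condensation of Chen, Haghighat and Wang \cite{CHW}. Describing a de-equivariantization by enlarging morphism spaces goes back to M\"uger \cite{Mu}.

Section \ref{sec:square}, which is independent of Sections \ref{sec:pt} and \ref{sec:deeq}, proves the other theorem featured in the introduction of \cite{SWY}. Here $2G=\{h^2:h\in G\}$, and $R(G,\ell)$ is the near-group ring with $x^2=\sum_{h\in G}h+\ell x$.

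\begin{customthm}{\ref{thm:square}}
Given $a\geq1$, there is $j_0(a)$ such that, whenever $G$ is abelian of order $4^jw^2$ with $w$ odd, $j\geq j_0(a)$ and $|2G|=a$, the ring $R(G,\ell)$ is categorifiable exactly when $\ell=0$. In particular no $G+k|G|$ with $k\geq1$ is categorifiable. The value $j_0(2)=3$ works, which covers $C_4\times C_2^{2j-2}$ for all $j\geq3$.
\end{customthm}

For this theorem we keep the strategy of \cite{SWY}, which builds on \cite{Os,La,Sch}: a second indicator, Larson's bound on sums of roots of unity, and a Pell equation. The simplification is that evaluating everything on the single class $2x-k\sum_hh$ makes it unnecessary to know the simple objects of the double (Lemma \ref{lem:moments}). No result of \cite{SWY} is used in any proof below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Fusion categories are over $\mathbb{C}$, and \cite{EGNO} is our general reference. We suppress associativity constraints, write $XY$ for $X\otimes Y$, and put $[X,Y]=\dim\Hom(X,Y)$, extended bilinearly. Throughout, $\N$ has type $G+kn$ with $n=|G|$ and $k\geq1$. The number $d=\mathrm{FPdim}(x)$ satisfies
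\[
d^2=knd+n,\qquad d=\tfrac12\bigl(kn+\sqrt\Delta\bigr),\qquad \Delta:=k^2n^2+4n .
\]
Since $(kn)^2<\Delta<(kn+2)^2$ and $\Delta\equiv kn\pmod 2$, the number $d$ is irrational. The multiples of $x$ form a module category of rank one over $\N_\mathrm{pt}$. Hence $\N_\mathrm{pt}\simeq\mathrm{Vec}_G$ with trivial associator, and we treat the relations of $G$ as equalities of objects.

\subsection{Hypothesis (H)}

A half-braiding on an object $Y$ is a natural family of isomorphisms $c_X\colon YX\to XY$ with
\begin{equation}\label{eq:hex}
c_{XX'}=(1_X\otimes c_{X'})(c_X\otimes1_{X'}).
\end{equation}
A half-braiding on $\one$ consists of nonzero scalars with $c_x=c_x^2=c_h$ for $h\in G$, because $x$ and $h$ are summands of $xx$. It is therefore trivial. So the forgetful functor $F\colon\Z(\N)\to\N$ is injective on isomorphism classes of invertible objects, and (H) says just that every element of $G$ admits a half-braiding.

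\section{Invertible objects of the double}\label{sec:pt}

In this section and the next, $G$ is cyclic with generator $g$.

\subsection{The quadratic form for cyclic \texorpdfstring{$G$}{G}}

Choose isomorphisms $l\colon gx\to x$ and $r\colon xg\to x$, with iterates $l_j\colon g^jx\to x$ and $r_j\colon xg^j\to x$. Both $l_n$ and $r_n$ are scalars, and we rescale $r$ so that $r_n=1$. As $gxg$ is simple, there is a scalar $\kappa$, independent of the choice of $l$ and $r$, with
\begin{equation}\label{eq:kappa}
l\,(1_g\otimes r)=\kappa\,r\,(l\otimes1_g).
\end{equation}

\begin{lemma}\label{lem:kappa}
The scalar $\kappa$ is a primitive $n$-th root of unity.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:kappa} gives $l_j(1_{g^j}\otimes r)=\kappa^jr(l_j\otimes1_g)$, and the case $j=n$ gives $\kappa^n=1$. The maps $r_j$ make $x$ a right module $M$ over the group algebra $A=\bigoplus_{h\in G}h$. If $\kappa^j=1$, then $l_j\colon g^jM\to M$ is an isomorphism of $A$-modules. It therefore suffices to show that $S=\{h\in G:hM\cong M\}$ is trivial.

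The right $A$-modules form an indecomposable semisimple left $\N$-module category, in which $A$ and $M$ are simple. Let $R=\sum_{h\in G}h+dx$, so that $YR=\mathrm{FPdim}(Y)R$ for all $Y\in\N$. By the Frobenius--Perron theorem, $RM$ and $RA$ are proportional. The free module adjunction gives $[RA,A]=n$ and $[RA,M]=d$, and since $R$ is self-dual, $[RM,A]=[M,RA]=d$. Thus $RM=\frac dnRA$, and
\[
|S|+d\,[xM,M]=[RM,M]=\frac{d^2}n=1+kd .
\]
As $d$ is irrational, $|S|=1$.
\end{proof}

Suppose that $c$ is a half-braiding on $g$, and regard $c_g$ as a scalar. We may take $l=rc_x$. Naturality with respect to $r$ reads $c_x(1_g\otimes r)=c_g\,(rc_x\otimes1_g)$, and composing with $r$ shows that
\begin{equation}\label{eq:cg}
c_g=\kappa .
\end{equation}
So under (H) the simple objects of $\Z(\N)_\mathrm{pt}$ are the tensor powers $(g^j,c^{(j)})$ of $(g,c)$ for $j\in\mathbb{Z}/n\mathbb{Z}$, and $c^{(i)}_{g^j}=\kappa^{ij}$.

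\subsection{When \texorpdfstring{$k=1$}{k=1}}

\begin{proposition}\label{prop:k1}
If $k=1$, then \textup{(H)} holds.
\end{proposition}

\begin{proof}
It is enough to construct a half-braiding on $g$. Put $c_g=\kappa$ and $c_x=r^{-1}l$, and define $c_X$ for all words $X$ in $g$ and $x$ by \eqref{eq:hex}. This respects $g^n=\one$, since $\kappa^n=1$. For a morphism $f\colon X\to Y$ between words, define $\Phi(f)\colon X\to Y$ by
\[
\Phi(f)\otimes1_g=c_Y\,(1_g\otimes f)\,c_X^{-1}.
\]
Then $\Phi$ is linear and preserves identities, composition and tensor products, and $c$ is natural precisely when $\Phi$ is the identity. Each of the equations $\Phi(l)=l$ and $\Phi(r)=r$ is a rearrangement of \eqref{eq:kappa}.

Hence, on the $n$-dimensional space $V=\Hom(xx,x)$, the operator $\Phi$ commutes with the invertible operators
\[
Lv=l\,(1_g\otimes v)(l^{-1}\otimes1_x),\qquad Uv=v\,(r\otimes1_x)(1_x\otimes l^{-1}).
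\]
By \eqref{eq:kappa}, $(1_g\otimes r)(l^{-1}\otimes1_g)=\kappa\,l^{-1}r$, which gives $LU=\kappa UL$. Taking determinants on an eigenspace of $\Phi$ and using Lemma \ref{lem:kappa}, we see that its dimension is divisible by $n$. So $\Phi$ is a scalar on $V$. Multiplying $l$ by $\lambda$ divides this scalar by $\lambda$, so we may assume that $\Phi$ fixes $V$ pointwise.

Composition pairs $\Hom(x,xx)$ perfectly with $V$, so $\Phi$ also fixes every $w\colon x\to xx$. Let $B$ span $\Hom(xx,\one)$. For $w\neq0$, the element $(1_x\otimes B)(w\otimes1_x)$ of $V$ is nonzero by rigidity, and applying $\Phi$ to it gives $\Phi(B)=B$. Thus $\Phi$ fixes the nonzero morphisms $(1_{g^j}\otimes B)(l_j^{-1}\otimes1_x)\colon xx\to g^j$. Together with a basis of $V$, they decompose $xx$ into simple objects. Using $l$ and $r$ as well, every word has a $\Phi$-invariant decomposition into the simple objects $g^j$ and $x$, so $\Phi$ is the identity. Therefore $c$ is natural on words, and it extends to a half-braiding by additivity.
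\end{proof}

\section{De-equivariantization for cyclic \texorpdfstring{$G$}{G}}\label{sec:deeq}

From now until the end of this section, $n=m^2$ with $m>1$, and $c$ is a half-braiding on $g$. Put $\omega=\kappa^m$, a primitive $m$-th root of unity.

\subsection{The maximal Tannakian subcategory}\label{subsec:tann}

A pointed braided fusion category is Tannakian exactly when all its simple objects have trivial self-braiding \cite[Example 2.48]{DGNO}. The self-braiding of $(g^j,c^{(j)})$ is $\kappa^{j^2}$, which by Lemma \ref{lem:kappa} equals $1$ if and only if $m\mid j$. So the objects $(g^j,c^{(j)})$ with $m\mid j$ span the unique maximal Tannakian subcategory of $\Z(\N)_\mathrm{pt}$, and it is equivalent to $\mathrm{Rep}(C_m)$. Its regular algebra is the group algebra $A_m$ of $\langle g^m\rangle$. The de-equivariantization $\D$ is the fusion category of right $A_m$-modules in $\N$, with tensor product over $A_m$ formed using the half-braiding \cite[Section 4.2]{DGNO}.

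\subsection{Graded morphisms}

\begin{definition}\label{def:graded}
For $j\in\mathbb{Z}/n\mathbb{Z}$, a \emph{morphism of degree $j$} from $X$ to $Y$ is a morphism $f\colon X\to Yg^j$ in $\N$. Its composite with a morphism $f'$ from $Y$ to $W$ of degree $j'$ is $(f'\otimes1_{g^j})f$, which has degree $j'+j$. For $Z\in\N$ we define morphisms of degree $j$ by
\[
1_Z\odot f=1_Z\otimes f,\qquad f\odot1_Z=\bigl(1_Y\otimes c^{(j)}_Z\bigr)(f\otimes1_Z).
\]
\end{definition}

In degree zero these are the usual operations of $\N$. Both $1_Z\odot-$ and $-\odot1_Z$ preserve composition, the latter because the $c^{(j)}$ are the tensor powers of $c$. By \eqref{eq:hex}, iterated products with identities do not depend on bracketing. In the rest of this section, juxtaposition of morphisms means the composition of Definition \ref{def:graded}.

\begin{lemma}\label{lem:inter}
If $f$ has degree $i$ and $f'$ has degree $j$, then
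\begin{equation}\label{eq:inter}
(1\odot f')(f\odot1)=\kappa^{ij}\,(f\odot1)(1\odot f').
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be the targets of $f$ and $f'$. By naturality of $c^{(i)}$, the left side is $f\otimes f'$ followed by $1_Y\otimes c^{(i)}_{Y'g^j}$. The composite on the right is $f\otimes f'$ followed by $1_Y\otimes c^{(i)}_{Y'}\otimes1_{g^j}$. By \eqref{eq:hex} and \eqref{eq:cg}, these differ by the factor $c^{(i)}_{g^j}=\kappa^{ij}$.
\end{proof}

The free module functor $\N\to\D$ is a tensor functor, and every object of $\D$ is a summand of a free module. We denote the free module on $X$ by $X$ again. By adjunction,
\begin{equation}\label{eq:homD}
\Hom_\D(X,Y)=\Hom_\N(X,YA_m)=\bigoplus_{j\in m\mathbb{Z}/n\mathbb{Z}}\Hom_\N(X,Yg^j),
\end{equation}
and composition and tensor products in $\D$ are given by the formulas of Definition \ref{def:graded}. Thus the morphisms of $\D$ between free modules are the sums of morphisms of degree divisible by $m$. Morphisms of other degrees will serve to move between their summands.

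\subsection{The associated de-equivariantization}

View $t=r^{-1}\colon x\to xg$ as an endomorphism of $x$ of degree one. Then $t^n=1$, since $r_n=1$. Put $T=t^m$. By \eqref{eq:homD}, the objects $g^i$ are simple in $\D$ and form the group $G/\langle g^m\rangle\cong C_m$, none of them is a summand of $x$, and $\mathrm{End}_\D(x)=\mathbb{C}[T]/(T^m-1)$. Therefore
\[
x\cong\bigoplus_{i\in\mathbb{Z}/m\mathbb{Z}}M_i\quad\text{in }\D,
\]
where $T$ acts on $M_i$ by $\omega^i$, and the $M_i$ are simple and pairwise nonisomorphic. The $g^i$ and the $M_i$ are all the simple objects of $\D$. On $xx$ put $t_1=t\odot1_x$ and $t_2=1_x\odot t$, with $m$-th powers $T_1$ and $T_2$. By Lemma \ref{lem:inter},
\begin{equation}\label{eq:weyl}
t_2t_1=\kappa\,t_1t_2 .
\end{equation}

\begin{proposition}\label{prop:rules}
For all $i,j,p\in\mathbb{Z}/m\mathbb{Z}$:
\begin{enumerate}
\item $gM_i\cong M_{i+1}$ and $M_ig\cong M_{i-1}$;
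\item $[M_iM_j,M_p]=k$;
\item $M_i^\ast\cong M_i$ if $m$ is odd, and $M_i^\ast\cong M_{i+m/2}$ if $m$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), view $1_g$ as a morphism $s$ of degree one from $g$ to $\one$. Then $u=t^{-1}(s\odot1_x)\colon gx\to x$ and $u'=t^{-1}(1_x\odot s)\colon xg\to x$ are isomorphisms of degree zero. By \eqref{eq:inter},
\[
Tu=\omega\,u\,(1_g\odot T),\qquad Tu'=\omega^{-1}u'\,(T\odot1_g).
\]
So $u$ carries $gM_i$ onto $M_{i+1}$, and $u'$ carries $M_ig$ onto $M_{i-1}$.

For (2), identify $\Hom_\D(M_iM_j,M_p)$ with the space of $v\in\Hom_\D(xx,x)$ satisfying
\[
vT_1=\omega^iv,\qquad vT_2=\omega^jv,\qquad Tv=\omega^pv .
\]
The linear bijections $v\mapsto t^{-1}vt_2$ and $v\mapsto tvt_1^{-1}$ preserve degrees. By \eqref{eq:weyl}, the first changes $(i,j,p)$ to $(i+1,j,p)$, and the second changes it to $(i,j+1,p)$. Hence $[M_iM_j,M_p]$ does not depend on $i$ or $j$. The sum of these $m^2$ equal numbers is $[xx,M_p]=km^2$, which proves (2).

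For (3), choose $B\colon xx\to\one$ and $C\colon\one\to xx$ in $\N$ with $(B\otimes1_x)(1_x\otimes C)=1_x$. As $\one$ occurs exactly once in $xx$, the scalar $BC$ is nonzero. The spaces of morphisms of degree one from $xx$ to $\one$ and from $\one$ to $xx$ are one-dimensional, so there are nonzero scalars $\alpha$ and $\beta$ with
\[
Bt_2=\alpha\,Bt_1,\qquad t_2C=\beta\,t_1C .
\]
Denoting the three copies of $t$ on $xxx$ by $t_1,t_2,t_3$ in the next line only, we slide $t$ along the zigzag:
\[
t=(B\otimes1)\,t_3\,(1\otimes C)=\beta\,(B\otimes1)\,t_2\,(1\otimes C)=\alpha\beta\,(B\otimes1)\,t_1\,(1\otimes C)=\alpha\beta\,t .
\]
So $\alpha\beta=1$. On the other hand, \eqref{eq:weyl} gives
\[
\beta\,BC=B\,t_1^{-1}t_2\,C=\kappa\,B\,t_2t_1^{-1}\,C=\kappa\alpha\,BC .
\]
Hence $\alpha^2=\kappa^{-1}$, and $t_1t_2=\alpha^2t_2t_1$. It follows by induction that
\begin{equation}\label{eq:quad}
Bt_2^{\,j}=\alpha^{j^2}Bt_1^{\,j}\qquad(j\geq0),
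\end{equation}
the inductive step being $Bt_1^{\,j}t_2=\alpha^{2j}Bt_2t_1^{\,j}=\alpha^{2j+1}Bt_1^{\,j+1}$.

Put $\varepsilon=\alpha^n$. Then $\varepsilon^2=\kappa^{-n}=1$, and \eqref{eq:quad} with $j=n$ gives $\varepsilon^n=1$. So $\varepsilon=1$ if $m$ is odd. If $m$ is even, then $\varepsilon=\kappa^{-n/2}=-1=\omega^{m/2}$ by Lemma \ref{lem:kappa}. Finally, \eqref{eq:quad} with $j=m$ reads $BT_2=\varepsilon BT_1$. For each $i$, the zigzag identity shows that $B$ is nonzero on some $M_iM_j$. Then $M_j\cong M_i^\ast$ and $\omega^j=\varepsilon\omega^i$, which proves (3).
\end{proof}

\begin{theorem}\label{thm:haagerup}
Let $m>1$ and let $\N$ have type $C_{m^2}+km^2$. Suppose that \textup{(H)} holds, which is automatic for $k=1$. Then $\Z(\N)_\mathrm{pt}$ has a unique maximal Tannakian subcategory, equivalent to $\mathrm{Rep}(C_m)$, and the de-equivariantization $\D$ of $\N$ by it has Grothendieck ring $H_k^z(C_m)$, where $z=e$ for odd $m$ and $z$ has order $2$ for even $m$.
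\end{theorem}

\begin{proof}
The claim about $k=1$ is Proposition \ref{prop:k1}, and the Tannakian subcategory was found in Section \ref{subsec:tann}. Put $\rho=M_0$, and let $z\in G/\langle g^m\rangle$ be $e$ for odd $m$ and $g^{m/2}$ for even $m$. By Proposition \ref{prop:rules}(1), $M_i=g^i\rho$ and $\rho g=g^{-1}\rho$ in the Grothendieck ring. By (3), $\rho^\ast=z\rho$, so $[\rho^2,h]=[\rho,h\rho^\ast]=\delta_{h,z}$ for $h\in C_m$. Together with (2), this gives $\rho^2=z+k\sum_{h\in C_m}h\rho$.
\end{proof}

\begin{note}
The associator of $\D_\mathrm{pt}$, also computed in \cite{SWY}, is visible from the same definitions. The identity of $g^m$ is an isomorphism $\sigma\colon g^m\to\one$ in $\D$, and $\sigma\odot1_g=\omega\,(1_g\odot\sigma)$. This ratio is the usual invariant identifying $H^3(C_m,\mathbb{C}^\times)$ with the $m$-th roots of unity, so the class of the associator has order $m$.
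\end{note}

\section{Abelian groups of square order}\label{sec:square}

Now $G$ is any finite abelian group, $G[2]$ is its $2$-torsion subgroup, and (H) is not assumed. By \cite[Lemma 3.1]{Sch}, $\N$ has a pseudounitary Galois conjugate. So we may take $\N$ spherical with $\dim=\mathrm{FPdim}$, and then $\dim(\N)=n(2+kd)=d\sqrt\Delta$. Sums over $Y$ run over the simple objects of $\Z(\N)$, whose twists $\theta_Y$ are roots of unity. We use three standard formulas. For $X,X'\in\N$ and $s\geq1$,
\begin{align}
\sum_Y[F(Y),X]\,[F(Y),X']&=\sum_{Z\ \text{simple in}\ \N}[ZXZ^\ast,X'],\label{eq:FI}\\
\sum_Y[F(Y),X]\dim(Y)&=\dim(X)\dim(\N),\label{eq:dimI}\\
\sum_Y[F(Y),X]\dim(Y)\,\theta_Y^{\,s}&=\nu_s(X)\dim(\N).\label{eq:NS}
\end{align}
The first two follow from \cite[Proposition 5.4]{ENO}, and the third is \cite[Theorem 4.1]{NS}. Here $\nu_s$ is the $s$-th Frobenius--Schur indicator. We have $\nu_2(x)=\pm1$ as $x$ is self-dual, and $\nu_s(h)=\delta_{h^s,e}$ for $h\in G$ as $\N_\mathrm{pt}\simeq\mathrm{Vec}_G$.

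\subsection{A twist identity}

In the Grothendieck ring, put $\Sigma=\sum_{h\in G}h$ and $\xi=2x-k\Sigma$. Define integers $u_Y=[F(Y),\Sigma]\geq0$ and $b_Y=[F(Y),\xi]$, so that
\begin{equation}\label{eq:dimY}
2\dim(Y)=(2+kd)\,u_Y+d\,b_Y .
\end{equation}

\begin{lemma}\label{lem:moments}
If $\sqrt\Delta\notin\mathbb{Q}(e^{2\pi i/n})$, then
\[
\sum_Yb_Y^2=2\Delta,\qquad \sum_Yb_Y^2\,\theta_Y^2=2\bigl(2\nu_2(x)-k|G[2]|\bigr)\sqrt\Delta .
\]
\end{lemma}

\begin{proof}
The ring is commutative, $\xi$ is self-dual, and $\xi^2=(k^2n+4)\Sigma$. So by \eqref{eq:FI},
\[
\sum_Yb_Y^2=[(n+x^2)\xi,\xi]=[n+x^2,\xi^2]=2n(k^2n+4)=2\Delta .
\]
For $X=\Sigma$ and $s=n$, the right sides of \eqref{eq:dimI} and \eqref{eq:NS} agree. By positivity, $\theta_Y^n=1$ whenever $u_Y>0$ (compare \cite[Proposition 3.11]{Sch}). For $X=\Sigma$ and $s=2$, equations \eqref{eq:NS} and \eqref{eq:dimY} give
\[
(2+kd)\sum_Yu_Y^2\theta_Y^2+d\sum_Yu_Yb_Y\theta_Y^2=2n|G[2]|\,(2+kd).
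\]
Both sums lie in $\mathbb{Q}(e^{2\pi i/n})$, over which $2+kd$ and $d$ are linearly independent. Hence $\sum_Yu_Yb_Y\theta_Y^2=0$. Now \eqref{eq:NS} for $X=\xi$ and $s=2$ becomes
\[
\frac d2\sum_Yb_Y^2\theta_Y^2=\bigl(2\nu_2(x)-k|G[2]|\bigr)\,d\sqrt\Delta . \qedhere
\]
\end{proof}

\subsection{Nonexistence}

We need two more published results. The first is Larson's bound \cite[Theorem 6.2]{La}: for $P>1$ squarefree and $b\in\mathbb{Z}$, any expression of $b\sqrt P$ as a sum of roots of unity has at least $|b|\varphi(2P)$ terms. The second concerns a categorifiable $R(G,\ell)$ with $G$ abelian and $\ell>0$. If $\ell<n$, then $G$ is cyclic \cite[Theorem 1.2]{Si} (see also \cite[Proposition 3.2]{Sch}), and if $\ell\geq n$, then $n\mid\ell$ \cite[Theorem A.6]{Os}, \cite[Proposition 3.3]{Sch}.

\begin{theorem}\label{thm:square}
Given $a\geq1$, there is $j_0(a)$ such that, whenever $G$ is abelian of order $4^jw^2$ with $w$ odd, $j\geq j_0(a)$ and $|2G|=a$, the ring $R(G,\ell)$ is categorifiable exactly when $\ell=0$. In particular no $G+k|G|$ with $k\geq1$ is categorifiable. The value $j_0(2)=3$ works, which covers $C_4\times C_2^{2j-2}$ for all $j\geq3$.
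\end{theorem}

\begin{proof}
The ring $R(G,0)$ is categorifiable \cite{TY}. Assume that $j\geq2$ and $n=4^jw^2\geq4a+2$. Then $|G[2]|=n/a>2$, so $G$ is not cyclic, and only the levels $\ell=kn$ with $k\geq1$ remain. Suppose that one of them is categorifiable.

Put $K=2^{j-1}wk$, so that $\Delta=4n(K^2+1)$, and write $K^2+1=Py^2$ with $P>1$ squarefree and $y\geq1$. Every prime factor of $n$, including $2$, divides $K$. So $P$ is a product of primes $\equiv1\pmod4$ not dividing $n$. These primes ramify in $\mathbb{Q}(\sqrt\Delta)=\mathbb{Q}(\sqrt P)$ but not in $\mathbb{Q}(e^{2\pi i/n})$, so Lemma \ref{lem:moments} applies. It expresses an integer multiple of $\sqrt P$ as a sum of $2\Delta$ roots of unity, and Larson's bound gives $2(kn/a-2)\sqrt{\Delta/P}\,\varphi(P)\leq2\Delta$. Since $\sqrt\Delta<kn+2$,
\begin{equation}\label{eq:bound}
\varrho(P):=\frac{\varphi(P)}{\sqrt P}<\frac{a(kn+2)}{kn-2a}\leq\frac{a(n+2)}{n-2a}\leq2a .
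\end{equation}
The function $\varrho$ is multiplicative, and on primes $p\geq5$ it exceeds $1$ and increases to infinity. Hence $P$ lies in a finite set depending only on $a$.

Let $(K_0,y_0)$ be the fundamental solution of $K^2-Py^2=-1$. Then $K_0$ is even, since $P$ is odd, and $K+y\sqrt P=(K_0+y_0\sqrt P)^s$ for some odd $s$. Thus
\[
\frac K{K_0}=\sum_{0\leq2i<s}\binom s{2i}K_0^{\,s-1-2i}(K_0^2+1)^i\equiv s\equiv1\pmod2 ,
\]
and $2^{j-1}$ divides $K_0$. This bounds $j$ in terms of $a$, which gives $j_0(a)$.

If $a=2$ and $j\geq3$, then $n\geq64$, and \eqref{eq:bound} gives $\varrho(P)<11/5<\varrho(13)$. So $P=5$. But $4\mid K$ gives $Py^2\equiv1\pmod8$, hence $P\equiv1\pmod8$, a contradiction.
\end{proof}

\end{document}
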